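\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\cz}{\mathfrak{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Splitting submanifolds of Hermitian locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

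\begin{abstract}
A complex submanifold is splitting if its tangent bundle is a holomorphic direct summand of the ambient tangent bundle. In projective space the only compact examples are the linear subspaces (Van de Ven \cite{V59}). We classify the compact splitting submanifolds of all Hermitian locally symmetric spaces of non-compact or compact type. They are the graphs of holomorphic maps from a totally geodesic submanifold into the directions fixed by its slice representation. This solves a problem studied by Mok and Ng (\cite{MN17}), including their critical case of surfaces in quotients of the $4$-dimensional Lie ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold and let $S$ be a compact connected complex manifold of positive dimension. A holomorphic immersion $f : S \to X$ is called \emph{splitting} if the exact sequence
\[
0 \to TS \to f^*TX \to f^*TX/TS \to 0
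\]
splits holomorphically. Totally geodesic holomorphic immersions into K\"ahler manifolds are splitting, and so are holomorphic retracts.

The converse question goes back to Van de Ven (\cite{V59}), who proved that a splitting submanifold of $\CC P^n$ is linear. Mok (\cite{M05}) proved total geodesy in all K\"ahler manifolds of constant holomorphic sectional curvature. Jahnke (\cite{J05}) classified the splitting submanifolds of dimension $\geq 2$ in quadrics. Ding (\cite{D22}) showed that a splitting submanifold of an irreducible compact Hermitian symmetric space is itself Hermitian symmetric.

In higher rank there are examples that are not totally geodesic, such as the graph of a branched covering in a product of two curves. Mok and Ng (\cite{MN17}) investigated quotients of irreducible bounded symmetric domains. They proved that $S$ is totally geodesic if all its non-zero tangent vectors have rank one, and also if $\dim(S)$ is sufficiently large. They conjectured sharp dimension bounds for the Lie balls and for the type I domains of rank $2$. Surfaces in quotients of the $4$-dimensional Lie ball are a critical case for both conjectures, which they left open. The general question is the following.

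\medskip
{\sc Problem.} {\it Determine the compact splitting submanifolds of Hermitian locally symmetric spaces. In particular, decide when they must be totally geodesic.}

\medskip
To our knowledge, no classification was known in the non-compact case for any irreducible domain of rank $\geq 2$. We give one for all domains and in all dimensions.

Let $M$ be a Hermitian symmetric space of non-compact or compact type and let $\Sigma$ be a connected, complete, totally geodesic complex submanifold through $o \in M$. The isotropy group at $o$ of the group generated by the transvections along $\Sigma$ acts on the normal space of $\Sigma$. This is the \emph{slice representation}. Its fixed vectors form the tangent space of a totally geodesic complex submanifold $\Sigma^0$, possibly a point, and $\Sigma$ and $\Sigma^0$ span a totally geodesic product $\Sigma \times \Sigma^0 \subseteq M$.

\begin{thm} \label{mainnc}
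Let $M$ be a bounded symmetric domain and $\Gamma$ a torsion-free discrete group of biholomorphisms of $M$. Let $f : S \to \Gamma \backslash M$ be a holomorphic immersion of a compact connected complex manifold, with lift $\tilde f : \tilde S \to M$ to the universal covering. Then $f$ is splitting if and only if there is a totally geodesic complex submanifold $\Sigma$ of $M$ such that
\begin{itemize}
\item[(i)] $\tilde f$ maps $\tilde S$ biholomorphically onto the graph of a holomorphic map $\Sigma \to \Sigma^0$;
\item[(ii)] $f_*\pi_1(S)$ preserves $\Sigma \times \Sigma^0$ and each of its two factor foliations.
\end{itemize}
In particular, if $f$ is splitting, then $\tilde S$ is a bounded symmetric domain.
\end{thm}

The dual statement holds as well.

\begin{thm} \label{mainc}
Let $M$ be a Hermitian symmetric space of compact type and $f : S \to M$ a holomorphic immersion of a compact connected complex manifold. Then $f$ is splitting if and only if, up to a biholomorphism of $M$, it is an embedding onto the graph of a holomorphic map $\Sigma \to \Sigma^0$ for some totally geodesic complex submanifold $\Sigma$ of $M$.
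\end{thm}

The possible submanifolds $\Sigma$ are known from work of Satake (\cite{S65}) and Ihara (\cite{I67}). Denote by $n(M)$ the largest dimension of such a $\Sigma$ whose slice representation has a non-zero fixed vector. Dimensions are complex throughout. The number $n(M)$ is unchanged by duality, and its values are given in Table \ref{nulltable}.

\begin{cor} \label{maincor}
In Theorems \ref{mainnc} and \ref{mainc}, a splitting immersion with $\dim(S) > n(M)$ is totally geodesic (in the compact case, up to a biholomorphism of $M$).
\end{cor}

\begin{table}[ht]
\caption{The number $n(M)$ and a submanifold $\Sigma$ that realizes it}
\label{nulltable}
{\footnotesize\begin{tabular}{|llll|}
\hline \rule{0pt}{4mm}%
$M$ & $\Sigma$ & $\dim(M)$ & $n(M)$ \\[1mm]
\hline \rule{0pt}{4mm}%
$SU_{p,q}/S(U_pU_q)$ & $SU_{p-1,q-1}/S(U_{p-1}U_{q-1})$ & $pq$ & $(p-1)(q-1)$ \\
$SO^*_{2k}/U_k$, $k \geq 3$ & $SO^*_{2k-4}/U_{k-2}$ & $k(k-1)/2$ & $(k-2)(k-3)/2$ \\
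$Sp_k(\RR)/U_k$ & $Sp_{k-1}(\RR)/U_{k-1}$ & $k(k+1)/2$ & $k(k-1)/2$ \\
$SO^o_{2,k}/SO_2SO_k$, $k \geq 3$ & $\CC H^1$ & $k$ & $1$ \\
$E_6^{-14}/Spin_{10}U_1$ & $\CC H^5$ & $16$ & $5$ \\
$E_7^{-25}/E_6U_1$ & $SO^o_{2,10}/SO_2SO_{10}$ & $27$ & $10$ \\[1mm]
\hline
\end{tabular}}
\end{table}

For the two series in the conjectures of Mok and Ng we obtain total geodesy in the following ranges, both of which contain the critical case:
\begin{itemize}
\item[(i)] $\dim(S) \geq 2$, if $M = SO^o_{2,k}/SO_2SO_k$ is a Lie ball;
\item[(ii)] $\dim(S) \geq q$, if $M = SU_{2,q}/S(U_2U_q)$.
\end{itemize}
Graphs of branched coverings of curves show that (i) is optimal. In the same way, (ii) is optimal whenever some compact quotient of $\CC H^{q-1}$ maps holomorphically onto a curve of genus $\geq 2$. We do not address whether such quotients exist for every $q$.

Our terminology follows Berndt, Olmos and Rodr\'iguez (\cite{BOR21}), who studied the index of symmetric spaces through slice representations and their fixed vectors. In our situation no totally geodesic submanifold is given at the outset. After the preparations in Section \ref{pre}, we use Luna's slice theorem in Section \ref{model} to produce one and to transplant its slice representation holomorphically along $S$. This determines the Atiyah class of $f^*TX$ up to a term coming from fixed vectors. That term does not affect the curvature of $S$, and it follows that $S$ is locally symmetric. Theorem \ref{mainnc} is proved in Section \ref{noncpt} by a Schwarz lemma, and Theorem \ref{mainc} and Corollary \ref{maincor} in Section \ref{cpt}. Two ideas are borrowed from complex geometry. Parallelism of holomorphic tensors for the K\"ahler--Einstein metric of $S$ was already used in \cite{MN17}, and the integration in Section \ref{noncpt} is modelled on Mok's proof of Hermitian metric rigidity (\cite{M89}).

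\section{Preliminaries and first consequences of splitting} \label{pre}

Write $M = G/K$, where $G$ is the group of all holomorphic isometries for the Killing metric and $K = G_o$. Let $\cg = \cp^- \oplus \ck \oplus \cp^+$ be the \emph{complexified} Lie algebra of $G$, where $\cp^+$ is the holomorphic tangent space at $o$. The summands are the eigenspaces of $\ad Z$ for the eigenvalues $-1,0,1$, for a unique $Z \in \ck$, the grading element. Let $B$ be the Killing form and let $u \mapsto -u^*$ be the conjugation with respect to the compact real form. Then $\langle u,v \rangle = B(u,v^*)$ is a Hermitian inner product and $\ad(u^*)$ is the adjoint of $\ad u$. For $u,v \in \cp^+$ and $y \in \cp^-$ we have
\begin{equation} \label{basic}
B(u,y) = B([u,y],Z), \quad \langle [[u,u^*],v],v \rangle = |[u^*,v]|^2, \quad \langle [[u,u^*],y],y \rangle = -|[u,y]|^2.
\end{equation}

The totally geodesic complex submanifolds $\Sigma$ through $o$ correspond to the \emph{complex Lie triple systems}, that is, the subspaces $\VV \subseteq \cp^+$ with $[[\VV,\VV^*],\VV] \subseteq \VV$. Put $\ca = \VV^* \oplus [\VV,\VV^*] \oplus \VV$. Infinitesimally, the slice representation is the action of $[\VV,\VV^*]$ on the orthogonal complement of $\VV$ in $\cp^+$. Let $\VV^0$ be its space of fixed vectors, and put $\cz = (\VV^0)^* \subseteq \cp^-$. A single element suffices to detect these vectors.

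\begin{lm} \label{fixed}
Let $a_1,\ldots,a_n \in \VV$ be such that the $a_i$ and $a_i^*$ generate $\ca$, and put $\mu = \sum_i [a_i,a_i^*]$.
\begin{itemize}
\item[(i)] $\VV^0 = \{v \in \cp^+ : [\mu,v] = 0\} = \{v \in \cp^+ : [\ca,v] = 0\}$. Hence the Hermitian operator $\ad\mu$ has kernel $\cz$ on $\cp^-$ and is invertible on $\VV^*$.
\item[(ii)] The orthogonal projection $\pr : \cg \to \ca$ preserves the grading, commutes with $\ad\ca$, and vanishes on $[\cg,\cz]$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Clearly $\mu$ annihilates $\VV^0$. If $v \in \cp^+$ and $[\mu,v] = 0$, then $[a_i^*,v] = 0$ for all $i$ by (\ref{basic}). Since $\cp^+$ is abelian, $v$ commutes with $\ca$. If $v$ commutes with $\ca$, then $v \perp \VV$ by the first equation in (\ref{basic}), and so $v \in \VV^0$. The last assertion follows by applying $*$.

(ii) The subalgebra $\ca$ is graded and $*$-invariant. Its orthogonal complement is therefore a graded $\ca$-module, equal to its $B$-orthogonal complement. Finally, $B([\cg,\cz],\ca) = B(\cg,[\cz,\ca]) = 0$.
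\end{proof}

By (i), $\VV^0$ is a complex Lie triple system commuting with $\ca$. This gives the product $\Sigma \times \Sigma^0$ of the introduction.

Suppose for a moment that $M$ is of non-compact type, realized as a bounded domain in $\cp^+$ by the Harish-Chandra embedding. A vector $x \in \cp^+$ is a \emph{tripotent} if $[[x,x^*],x] = 2x$. We need the following standard facts (see \cite{L77}, \S\S 3--4).
\begin{itemize}
\item[(F1)] $|[u,y]|^2 \leq 2|y|^2$ for all $u \in M$ and $y \in \cp^-$.
\item[(F2)] If $x$ is a tripotent, then $tx \in M$ for $|t| < 1$.
\item[(F3)] Every vector in $\cp^+$ is a linear combination of minimal tripotents $x_1,\ldots,x_r$ with $[x_i,x_j^*] = 0$ for $i \neq j$. For such a family, $\sum_i t_ix_i$ is a tripotent whenever all $|t_i| \in \{0,1\}$.
\end{itemize}

From now on $X = \Gamma \backslash M$ in the non-compact case, $X = M$ in the compact case, and $f : S \to X$ is a holomorphic immersion with $n = \dim(S)$. We write $T$ for the holomorphic tangent bundle of $S$. The canonical connection makes the complexification of the natural $K$-bundle over $X$ into a holomorphic principal $K^\CC$-bundle. Let $P$ be its pull-back to $S$ and let
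\[
\cg_S = \cp^-_S \oplus \ck_S \oplus \cp^+_S
\]
be the associated bundle of Lie algebras, with the induced connection $\nabla$. Then $\cp^+_S = f^*TX$, and $B$ identifies $\cp^-_S$ with its dual. We write $df = \theta + \eta$, where $\theta : T \to \cp^+_S$ is holomorphic and $\eta$ is a $(0,1)$-form with values in $\cp^-_S$. We have $\eta(\bar x) = \pm(\theta x)^*$, with the upper sign in the non-compact case. The curvature of $\cg_S$ is
\begin{equation} \label{curv}
R^f(w,\bar x) = -\ad[\theta w,\eta(\bar x)], \qquad w,x \in T.
\end{equation}
The connection $D = \nabla + \ad(\theta + \eta)$ is flat. In the compact case it is the trivial connection of the natural trivialization $\cg_S \cong S \times \cg$, in which the fibre of $\ck_S \oplus \cp^-_S$ at $p$ is the isotropy algebra of $f(p)$ in $\cg$.

By duality, $f$ is splitting if and only if there is a holomorphic bundle map $e : T^* \to \cp^-_S$ with
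\begin{equation} \label{split}
B(\theta x,e\xi) = \xi(x) \quad \mbox{for all } x \in T,\ \xi \in T^*.
\end{equation}
The next lemma is essentially contained in \cite{MN17} and \cite{D22}.

\begin{lm} \label{KE}
If $f$ is splitting, then $S$ has a K\"ahler--Einstein metric. Its Einstein constant is negative in the non-compact case and positive in the compact case.
\end{lm}

\begin{proof}
In the non-compact case the induced metric has negative Ricci curvature by the Gauss equation, and the theorem of Aubin and Yau applies (\cite{B87}, Chapter 11).

In the compact case $T$ is a quotient of $f^*TM$ and hence globally generated. So $S$ is a compact K\"ahler manifold with a transitive group of biholomorphisms. By \cite{BR62} it is the product of a torus and a flag manifold. Let $\xi$ be a holomorphic $1$-form on $S$. Since $\cp^-$ is abelian, $D^{0,1}(e\xi) = 0$. Thus $e\xi$ is a holomorphic map $S \to \cg$ and is constant. The $\ck_S$-component of $D(e\xi) = 0$ says that $[\theta x,e\xi] = 0$ for all $x$, and so $\xi = 0$ by (\ref{basic}) and (\ref{split}). Therefore $S$ is a flag manifold, and these have K\"ahler--Einstein metrics of positive Ricci curvature (\cite{B87}, Chapter 8).
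\end{proof}

When $f$ is splitting we always equip $S$ with this metric, not the induced one. Its connection is also denoted by $\nabla$, and its curvature by $R$. The $T^*$-valued $(0,1)$-form
\[
\kappa(\bar x) = -\Ric(\,\cdot\,,\bar x)
\]
is a parallel isomorphism $\bar T \to T^*$. For $(0,1)$-forms with values in a holomorphic bundle we write $\varphi \equiv \psi$ if $\varphi - \psi$ is $\db$-exact. This relation is preserved by holomorphic bundle maps. We regard $R$ as the $(0,1)$-form $\bar x \mapsto R(\,\cdot\,,\bar x)$ with values in $T^* \otimes \End(T^*)$.

\begin{lm} \label{harmonic}
Let $f$ be splitting, let $E$ be a holomorphic direct summand of a finite sum of bundles of the form $T^{\otimes k} \otimes (T^*)^{\otimes (k+1)}$, and let $\Psi : T^* \to E$ be a holomorphic bundle map.
\begin{itemize}
\item[(i)] If $\Psi\kappa \equiv 0$, then $\Psi = 0$.
\item[(ii)] If $E = T^* \otimes \End(T^*)$ and $R \equiv \Psi\kappa$, then $R = \Psi\kappa$ and $\nabla R = 0$.
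\end{itemize}
\end{lm}

\begin{proof}
We can assume that $E$ is the whole sum. Since the metric is Einstein, the curvature of $\Hom(T^*,E)$ has zero trace with respect to the K\"ahler form. By Bochner's formula $\Psi$ is parallel. Hence $\Psi\kappa$ is parallel and $\db^*(\Psi\kappa) = 0$. The second Bianchi identity and $\nabla\Ric = 0$ give $\db^*R = 0$. Both assertions follow, because a $\db$-exact and $\db^*$-closed form on a compact manifold vanishes.
\end{proof}

Finally, the Atiyah class (\cite{A57}) of a bundle annihilates its holomorphic sections. Explicitly, for a holomorphic section $s$ of a Hermitian holomorphic bundle, the curvature operator of $(w,\bar x)$ sends $s$ to $-(\db_{\bar x}\nabla^{1,0}s)(w)$. For arbitrary holomorphic bundle maps $e : T^* \to \cp^-_S$ and $b : T \to \cp^+_S$, equation (\ref{curv}) therefore gives
\begin{equation} \label{atiyah}
[[\theta w,\eta],e\xi] + e(R(w,\cdot)\xi) \equiv 0, \qquad [[\theta w,\eta],bv] + b(R(w,\cdot)v) \equiv 0.
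\end{equation}
Here $w,v \in T$ and $\xi \in T^*$ are tensor arguments, so these are congruences of $(0,1)$-forms with values in $T^* \otimes T \otimes \cp^-_S$ and $T^* \otimes T^* \otimes \cp^+_S$ respectively.

\section{A slice representation along a splitting submanifold} \label{model}

In this section $f$ is splitting and $M$ is of either type. Let $L = K^\CC \times GL_n(\CC)$ and let $Q$ be the holomorphic principal $L$-bundle formed from $P$ and the frame bundle of $T$. The group $L$ acts on
\[
\WW = \Hom(\CC^n,\cp^+) \oplus \Hom((\CC^n)^*,\cp^-).
\]
We write elements of both summands as $n$-tuples. For $a = (a_i)$ in the first summand, $a^* = (a_i^*)$ lies in the second, and $a \mapsto a^*$ is equivariant under $K \times U_n$. The map
\[
m : \WW \to \ck, \qquad m(a,b) = \sum_i [a_i,b_i],
\]
is $L$-equivariant.

We use two results from invariant theory, valid for any representation $\WW$ of a complex reductive group $L$. Every fibre $F$ of the quotient map $\WW \to \WW/\!\!/L$ contains a unique closed orbit. Let $v$ be a vector of minimal length in this orbit, for a Hermitian norm invariant under a maximal compact subgroup $L_c$, and let $H$ be its stabilizer.
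\begin{itemize}
\item[(a)] $H$ is the complexification of $H \cap L_c$ (Kempf and Ness \cite{KN79}).
\item[(b)] Let $N$ be any $H$-invariant complement of $T_v(L \cdot v)$ in $\WW$, and let $N_0$ be the fibre of $N \to N/\!\!/H$ through $0$. Then $L \times_H N_0 \to F$, $[g,w] \mapsto g(v+w)$, is an isomorphism of varieties (Luna \cite{L73}, III.1).
\end{itemize}

\begin{prop} \label{reduction}
There exist an injective $a \in \Hom(\CC^n,\cp^+)$, a subgroup $H \subseteq L$, and a holomorphic reduction $Q_H$ of $Q$ to $H$, with the following properties:
\begin{itemize}
\item[(i)] $H$ is the complexification of a closed subgroup of $K \times U_n$, and it fixes $a$ and $a^*$;
\item[(ii)] $m(\theta,a^*) = m(a,a^*)$ in every frame belonging to $Q_H$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $e$ as in (\ref{split}). The pair $(\theta,e)$ is an equivariant holomorphic map $Q \to \WW$. Composing it with an invariant polynomial gives a holomorphic function on $S$, which is constant. So its image lies in one fibre $F$. Let $v = (a,b)$ and $H$ be as above, with $L_c = K \times U_n$. Equation (\ref{split}) defines a closed $L$-invariant subset of $\WW$ that meets $F$ and hence contains $v$. Thus $B(a_i,b_j) = \delta_{ij}$, and $a$ is injective. The group $H \cap L_c$ fixes $a$ and therefore $a^*$, so (a) gives (i).

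For $a' \in \Hom(\CC^n,\cp^+)$ and $Y \in \ck$ we have
\[
\langle m(a',a^*),Y \rangle = \sum_i \langle a'_i,[Y,a_i] \rangle.
\]
So $m(a',a^*) = 0$ if and only if $a'$ is orthogonal to $[\ck,a]$. Consequently the $H$-invariant subspace $\WW' = \{(a',b') : m(a',a^*) = 0\}$ satisfies $\WW' + T_v(L \cdot v) = \WW$. Since $H$ is reductive, we can choose the complement $N$ inside $\WW'$.

By (b) there is an equivariant morphism $F \to L/H$ whose fibre over the base point is $v + N_0$. The frames in which $(\theta,e) \in v + N_0$ therefore form a holomorphic reduction $Q_H$. In these frames $m(\theta - a,a^*) = 0$.
\end{proof}

Let $\ca$ be the subalgebra generated by the $a_i$ and $a_i^*$. Then $\VV = \ca \cap \cp^+$ is a complex Lie triple system, and we are in the situation of Lemma \ref{fixed} with $\mu = m(a,a^*)$. Let $\mu^\dagger \in \End(\cp^-)$ be zero on $\cz$ and inverse to $\ad\mu$ on the orthogonal complement of $\cz$. Put $\beta = -\mu^\dagger \circ a^*$. This is an injective map from $(\CC^n)^*$ to $\VV^*$.

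By Proposition \ref{reduction}(i), all these objects and the associated orthogonal projections are $H$-invariant. Through $Q_H$ they define holomorphic objects on $S$. We obtain commuting subbundles $\ca_S \subseteq \cg_S$ and $\cz_S \subseteq \cp^-_S$, a section $\mu$ of $\ck_S$, and bundle maps $\mu^\dagger$, $\pr$ and $\beta$. We denote the bundle map $T^* \to \cp_S^-$ defined by $a^*$ by $\varepsilon$, and we put $\vartheta = \pr \circ\, \theta$. None of these is claimed to be parallel or compatible with the metric of $X$.

The next result determines $\eta$ up to exact forms and fixed vectors of the slice representation.

\begin{prop} \label{key}
We have $\eta \equiv \beta\kappa + \eta_0$, where $\eta_0$ takes values in $\cz_S$.
\end{prop}

\begin{proof}
We contract $w$ with $\xi$ in the first congruence of (\ref{atiyah}), for $e = \varepsilon$. Let $(x_i)$ and $(\xi_i)$ be dual frames. Since $\cp^-$ is abelian, the Jacobi identity and Proposition \ref{reduction}(ii) give
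\[
\sum_i [[\theta x_i,\eta],\varepsilon\xi_i] = \sum_i [[\theta x_i,\varepsilon\xi_i],\eta] = [\mu,\eta].
\]
The first Bianchi identity gives
\[
\sum_i (R(x_i,\bar x)\xi_i)(v) = -\sum_i \xi_i(R(v,\bar x)x_i) = -\Ric(v,\bar x).
\]
Hence $[\mu,\eta] + \varepsilon\kappa \equiv 0$. Applying $\mu^\dagger$ we get $\eta - \eta_0 \equiv \beta\kappa$, where $\eta_0$ is the $\cz_S$-component of $\eta$.
\end{proof}

\begin{thm} \label{symmetric}
If $f$ is splitting, then the K\"ahler--Einstein metric of $S$ is locally symmetric. Moreover, for all $w,x,v \in T$ and $\xi \in T^*$,
\begin{equation} \label{hom}
[[\vartheta w,\beta\kappa(\bar x)],\beta\xi] = -\beta(R(w,\bar x)\xi), \qquad
[[\vartheta w,\beta\kappa(\bar x)],\vartheta v] = -\vartheta(R(w,\bar x)v).
\end{equation}
\end{thm}

\begin{proof}
Proposition \ref{key} and Lemma \ref{fixed}(ii) imply $\pr[\theta w,\eta] \equiv [\vartheta w,\beta\kappa]$. We apply $\pr$ to (\ref{atiyah}) with $e = \beta$ and $b = \vartheta$, both of which take values in $\ca_S$. This shows that the two equations in (\ref{hom}) hold as congruences of $(0,1)$-forms in $\bar x$.

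Since $H$ is reductive, $\beta$ has a holomorphic left inverse. Applying it to the first congruence yields $R \equiv \Psi\kappa$ for some holomorphic bundle map $\Psi$. By Lemma \ref{harmonic}(ii) we have $R = \Psi\kappa$ and $\nabla R = 0$.

Each of the two congruences now has the form $\Psi'\kappa \equiv 0$ with $\Psi'$ holomorphic. The space $\VV$ is spanned by iterated brackets of $k+1$ of the $a_i$ and $k$ of the $a_j^*$, for various $k$. As an $H$-module it is thus a quotient, and hence a direct summand, of a finite sum of modules $(\CC^n)^{\otimes(k+1)} \otimes ((\CC^n)^*)^{\otimes k}$. The dual statement holds for $\VV^*$. So Lemma \ref{harmonic}(i) applies to both maps $\Psi'$ and gives (\ref{hom}).
\end{proof}

\section{Splitting submanifolds in the non-compact case} \label{noncpt}

Let $M$ be of non-compact type and $f$ splitting. By Lemma \ref{KE} and Theorem \ref{symmetric}, $\tilde S$ is a Hermitian symmetric space of non-compact type. So it makes sense to speak of tripotents in $T$. For $x \in T$ put $x^\flat = \langle \,\cdot\,,x \rangle \in T^*$. If $x$ is a tripotent, then $R(x,\bar x)x = -2x$ and $R(x,\bar x)x^\flat = 2x^\flat$. Let $\sigma(w,x) = (\nabla_w\theta)x$ be the second fundamental form of the map $f$. It is symmetric in $w,x \in T$.

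\begin{lm} \label{schwarz}
Let $x \in T$ be a tripotent and let $y \in \cp^-_S$ lie over the same point. Then $|[\theta x,y]|^2 \leq 2|y|^2$. If equality holds, then $[\sigma(x,x),y] = 0$.
\end{lm}

\begin{proof}
Use Harish-Chandra coordinates on $\tilde S$ and $M$, centred at a lift of the given point and at its image. The Christoffel symbols vanish at both origins, because $z \mapsto -z$ is an isometry. By (F2) the map
\[
t \mapsto \tilde f(tx) = t\,\theta x + \tfrac{1}{2}t^2\sigma(x,x) + \ldots
\]
is defined on the unit disc. By (F1) and the Schwarz lemma, the holomorphic map $h(t) = t^{-1}[\tilde f(tx),y]$ into $\ck$ satisfies $|h|^2 \leq 2|y|^2$. At $t = 0$ this is the asserted inequality. If equality holds there, then $h$ is constant by the maximum principle, and so $h'(0) = 0$.
\end{proof}

\begin{prop} \label{parallel}
Every holomorphic bundle map $e : T^* \to \cp^-_S$ is parallel and satisfies $[\sigma(w,x),e\xi] = 0$ for all $w,x \in T$ and $\xi \in T^*$.
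\end{prop}

\begin{proof}
The orbit of a tripotent under the holomorphic isometry group of $\tilde S$ descends to a fibre bundle $\mathcal{O} \subset T$. Its fibres are compact and carry invariant probability measures of full support. Parallel transport preserves $\mathcal{O}$ and these measures. Consider the complex vector field
\[
Y_p = \int_{\mathcal{O}_p} \langle (\nabla_xe)x^\flat,ex^\flat \rangle\, \bar x \, dx, \qquad p \in S.
\]
Its divergence is
\[
\int_{\mathcal{O}_p} \Big( |(\nabla_xe)x^\flat|^2 + \langle (\nabla^2_{\bar x,x}e)x^\flat,ex^\flat \rangle \Big)\, dx.
\]
Since $e$ is holomorphic,
\[
(\nabla^2_{\bar x,x}e)x^\flat = -R^f(x,\bar x)(ex^\flat) + e(R(x,\bar x)x^\flat) = [[\theta x,(\theta x)^*],ex^\flat] + 2ex^\flat.
\]
Using (\ref{basic}) and the divergence theorem we obtain
\[
0 = \int_S \int_{\mathcal{O}_p} \Big( |(\nabla_xe)x^\flat|^2 + 2|ex^\flat|^2 - |[\theta x,ex^\flat]|^2 \Big)\, dx\, dp.
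\]
By Lemma \ref{schwarz} the integrand is non-negative, so it vanishes identically. Together with the equality case of that lemma, this gives
\begin{equation} \label{vanish}
(\nabla_xe)x^\flat = 0 \quad \mbox{and} \quad [\sigma(x,x),ex^\flat] = 0
\end{equation}
for every tripotent $x$.

We claim that (\ref{vanish}) holds for all $x \in T$. Write $x = \sum_i t_ix_i$ as in (F3). The two expressions are polynomials in $(t,\bar t)$ of bidegrees $(1,1)$ and $(2,1)$ that vanish whenever all $|t_i| \in \{0,1\}$. Comparing Fourier coefficients on the torus $|t_1| = \ldots = |t_r| = 1$ eliminates all monomials except $|t_i|^2$ in the first polynomial and $t_i|t_k|^2$ in the second. Taking $t$ with support $\{i\}$, and then with support $\{i,k\}$, eliminates these too. This proves the claim.

Polarization of (\ref{vanish}) now gives $\nabla^{1,0}e = 0$ and $[\sigma(w,x),e\xi] = 0$. As $e$ is holomorphic, it is parallel.
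\end{proof}

\begin{proof}[Proof of Theorem \ref{mainnc}]
Assume that $f$ is splitting. Let $\mathcal{F} \subseteq \cp^+_S$ consist of the vectors that commute with the images of all holomorphic bundle maps $T^* \to \cp^-_S$. By Proposition \ref{parallel}, $\mathcal{F}$ is a parallel subbundle containing the values of $\sigma$. Write $\theta = \theta' + \theta''$, where $\theta'$ takes values in $\mathcal{F}^\perp$ and $\theta''$ in $\mathcal{F}$. Then $\theta'$ is parallel. If $e$ satisfies (\ref{split}), then $B(\theta''x,e\xi) = 0$ by (\ref{basic}), so $B(\theta'x,e\xi) = \xi(x)$. Hence $\theta'$ is injective. Put $\mathcal{V} = \theta'(T)$.

The bundle map $x^\flat \mapsto (\theta'x)^*$ is complex linear and parallel, and therefore holomorphic. So $[\mathcal{F},\mathcal{V}^*] = 0$ by the definition of $\mathcal{F}$, and thus also $[\mathcal{F}^*,\mathcal{V}] = 0$. It follows that
\[
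-R^f(w,\bar x)\theta'v = [[\theta'w,(\theta'x)^*],\theta'v].
\]
The left-hand side lies in $\mathcal{V}$, since $\mathcal{V}$ is parallel. The fibres of $\mathcal{V}$ are therefore complex Lie triple systems. The fixed vectors of their slice representations form a parallel subbundle $\mathcal{V}^0$, which contains $\mathcal{F}$ by Lemma \ref{fixed}.

Let $\Sigma$ be the totally geodesic complex submanifold tangent to $\mathcal{V}$ at one point of $\tilde f(\tilde S)$. The parallel bundle $\mathcal{V} \oplus \mathcal{V}^0$ contains the image of $\theta$ and is tangent to $\Sigma \times \Sigma^0$ at that point. Since a curve is determined by its development, $\tilde f$ maps $\tilde S$ into $\Sigma \times \Sigma^0$. Moreover, $\mathcal{V}$ and $\mathcal{V}^0$ are the pull-backs of the two factor distributions. The first component $\tilde S \to \Sigma$ of $\tilde f$ has the parallel isomorphism $\theta'$ as its differential. It therefore commutes with the exponential maps, which are diffeomorphisms, and so it is biholomorphic. This proves (i). Since $\mathcal{V}$ and $\mathcal{V}^0$ are defined over $S$, and a complete totally geodesic submanifold is determined by one tangent space, (ii) holds as well.

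Conversely, assume (i) and (ii). The distribution tangent to the factor $\Sigma$ pulls back to a parallel subbundle of $\tilde f^*TM$, which descends to $S$. The orthogonal projection onto it is parallel and hence holomorphic. By (i) its composition with $\theta$ is an isomorphism, so $f$ is splitting.
\end{proof}

\section{The compact case and the dimension bound} \label{cpt}

In the compact case we integrate (\ref{hom}) to a homomorphism of Lie algebras, and the Schwarz lemma is replaced by the triviality of $(\cg_S,D)$.

\begin{proof}[Proof of Theorem \ref{mainc}]
Graphs are splitting by the argument just given. So assume that $f$ is splitting. By Lemma \ref{KE}, its proof, and Theorem \ref{symmetric}, $S$ is a simply connected Hermitian symmetric space of compact type. Let $\cs$ be the complexified Lie algebra of its isometry group. The construction of Section \ref{pre}, applied to the identity of $S$, gives a graded bundle of Lie algebras $\cs_S$ whose parts of degree $1$ and $-1$ are $T$ and $\bar T$. The holomorphic structure of $\bar T$ is the one for which $\kappa$ is holomorphic. The trivial connection of $\cs_S \cong S \times \cs$ has $(0,1)$-part $\db_{\bar x} + \ad \bar x$.

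\medskip
{\sc Step 1:} A homomorphism of bundles.

\medskip
By (\ref{hom}), the map $w + \bar x \mapsto \vartheta w + \beta\kappa(\bar x)$ from $T \oplus \bar T$ to $\ca_S$ preserves double brackets. In each fibre, its graph therefore generates a perfect central extension of the semisimple algebra $\cs$, and such an extension is trivial. So the map extends to a homomorphism $\iota : \cs_S \to \ca_S$ of graded Lie algebra bundles. It commutes with $\db$, since $\vartheta$, $\beta$ and the brackets are holomorphic. It is injective, since $\beta$ is injective and every non-zero ideal meets $\bar T$.

\medskip
{\sc Step 2:} The homomorphism is constant in a suitable trivialization.

\medskip
By Proposition \ref{key} we have $\eta = \beta\kappa + \eta_0 + \db u$ for a smooth section $u$ of $\cp^-_S$. The automorphism $\Phi = \exp(\ad u)$ of $\cg_S$ preserves $\ck_S \oplus \cp^-_S$. Since $\cp^-$ is abelian, the connection $D' = \Phi D \Phi^{-1}$ has $(0,1)$-part
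\[
\db + \ad(\eta - \db u) = \db + \ad(\beta\kappa + \eta_0).
\]
We trivialize $\cg_S$ by composing $\Phi^{-1}$ with the natural trivialization. Then $D'$ is the trivial connection, and the fibre of $\ck_S \oplus \cp^-_S$ at $p$ is still the isotropy algebra of $f(p)$. As $\eta_0$ commutes with $\ca_S$, the map $\iota$ intertwines the $(0,1)$-parts of the two trivial connections. Thus $\iota$ is a holomorphic map $S \to \Hom(\cs,\cg)$, and so it is a constant homomorphism $\iota : \cs \to \cg$.

\medskip
{\sc Step 3:} The image is a graph.

\medskip
Let $Z_p \in \cg$ and $Z^S_p \in \cs$ be the grading elements of the fibres at $p$, read in these trivializations. The element $Z_p$ determines the isotropy algebra of $f(p)$, and hence $f(p)$ itself. Since $\iota$ is graded, $Z'_p = Z_p - \iota(Z^S_p)$ lies in the centralizer $\cc$ of $\iota(\cs)$, which is reductive in $\cg$. Let $C$ be the corresponding connected group. The operators $\ad Z'_p$ on $\cg$ are diagonalizable, with eigenvalues in a fixed finite subset of $\RR$. A Cartan subalgebra of $\cc$ contains only finitely many elements of this kind, so all such elements of $\cc$ form finitely many closed $C$-orbits. As $S$ is connected, all $Z'_p$ lie in one $C$-orbit.

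Fix $p_0 \in S$ and take $o = f(p_0)$. Let $G_S$ be the simply connected compact group covering the identity component of the isometry group of $S$. The group $\iota(G_S)$ commutes with the relatively compact group $\exp(i\RR Z'_{p_0})$. Both therefore lie in a maximal compact subgroup of the adjoint group of $\cg$. After applying a biholomorphism of $M$, we can assume that they consist of isometries. Then $iZ_{p_0}$ is a Killing vector field, so $Z_{p_0}$ is the grading element $Z$ at $o$. It follows that $\Sigma = \iota(G_S) \cdot o$ is a totally geodesic complex submanifold with Lie triple system $\iota(\cs) \cap \cp^+$, and $C \cdot o = \Sigma^0$ by Lemma \ref{fixed}. The isotropy group of $G_S^\CC \times C$ at $o$ is parabolic and hence connected. So the orbit of this group is $\Sigma \times \Sigma^0$, and $h \cdot p_0 \mapsto \iota(h) \cdot o$ is a biholomorphism $S \to \Sigma$.

Now let $p = h \cdot p_0$ with $h \in G_S$, and choose $c \in C$ with $Z'_p = \Ad(c)Z'_{p_0}$. Then $Z_p = \Ad(\iota(h)c)Z_{p_0}$, and hence $f(p) = \iota(h)c \cdot o$. Thus $f$ maps $S$ into $\Sigma \times \Sigma^0$, and its first component is the biholomorphism above. So $f$ is an embedding onto the graph of a holomorphic map $\Sigma \to \Sigma^0$.
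\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
In both theorems $\dim(\Sigma) = \dim(S)$. If this exceeds $n(M)$, then $\Sigma^0$ is a point and the graph is $\Sigma$ itself.

It remains to verify Table \ref{nulltable}. By Lemma \ref{fixed}, the slice representation of $\VV$ fixes a vector $y \neq 0$ if and only if $\VV$ lies in the complex Lie triple system $\{v \in \cp^+ : [y^*,v] = 0\}$. Write $y = \sum_i t_ix_i$ as in (F3), with $t_1 \neq 0$. By (\ref{basic}) we have $|[y^*,v]|^2 = \sum_i |t_i|^2|[x_i^*,v]|^2$, so this space lies in the corresponding space for the minimal tripotent $x_1$. For irreducible $M$, the latter is the Lie triple system of a maximal proper boundary component. These components are listed in \cite{W72} and are the spaces $\Sigma$ in the table.
\end{proof}

\end{document}
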